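\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=green,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{degreeone}{Degree one axiom}
\newtheorem*{loopaxiom}{Loop axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dm}{\overline{\mathcal{M}}}
\newcommand{\pt}{\mathrm{pt}}
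\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Gromov--Witten axioms in degree one]{Gromov--Witten axioms in degree one for symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The axioms of Kontsevich and Manin govern the insertion of cohomology classes of degree zero and two into a Gromov--Witten invariant, but none of them concerns degree one. Schmaltz proved these axioms for the polyfold invariants of all closed symplectic manifolds.

We prove that the same invariants satisfy two further axioms, in every genus and every homology class. The first allows a class of degree one to be moved between marked points, away from an explicit locus of complex codimension at least two in the Deligne--Mumford space. The second confines Gromov--Witten classes to strata whose dual graphs have many loops and many vertices. Neither follows from the known axioms, and the resulting bounds are attained in genus one.
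\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History}

In 1994 Kontsevich and Manin drew up a list of relations that Gromov--Witten invariants should obey \cite{KM}. Hofer, Wysocki, and Zehnder later defined such invariants for all closed symplectic manifolds by polyfold methods \cite{HWZGW}, and Schmaltz established eight axioms for them \cite{Sch}. Since then Hirschi has proved the axioms for invariants defined by global Kuranishi charts \cite{Hir}. Abouzaid, McLean, and Smith have found versions in generalized cohomology theories \cite{AMS}, and Hirschi and Hugtenburg have lifted the theory to the chain level \cite{HH}. These works change the construction or refine the coefficients. Our aim is to lengthen the list of relations satisfied by the rational invariants.

The list has a visible gap. The fundamental class axiom treats insertions from $H^0$, the divisor axiom treats insertions from $H^2$, and nothing is said about $H^1$. Some special cases are understood. In genus zero, maps lift to the universal cover, so a class in $H^1$ passes freely between marked points; this lifting underlies the results on fundamental groups in \cite{Pie,LP}. If the target is a curve of positive genus, one can degenerate it to a nodal curve and thereby move Gromov--Witten classes to the boundary of the Deligne--Mumford space; see \cite{OP,Jan} for this theory. It is also a standard observation that Hodge integrals containing $\lambda_g$ vanish when a class in $H^1$ pulls back nontrivially to the domains, because the Hodge bundle then has a nowhere zero section.

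We show that the conclusions suggested by degenerating a target curve hold for all closed symplectic manifolds and in all genera, although no degeneration of the target is available in general. To our knowledge this is new for projective varieties as well.

\subsection{The polyfold Gromov--Witten invariants}

Let $(Q,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Fix $A\in H_2(Q;\Z)$ and integers $g,k\geq 0$ with $2g+k\geq 3$. Homology and cohomology have rational coefficients unless we say otherwise.

A regular perturbation of the Cauchy--Riemann section over the Gromov--Witten polyfold $\cZ_{A,g,k}$ cuts out a compact oriented weighted branched suborbifold $\cS\subset \cZ_{A,g,k}$. It carries the evaluation map and the projection to the Deligne--Mumford orbifold,
\[
ev:\cS\to Q^k,\qquad \pi:\cS\to\dm_{g,k}.
\]
For $\xi\in H^*(Q^k)$ and $\beta\in H_*(\dm_{g,k})$ the \textbf{polyfold Gromov--Witten invariant} is the branched integral
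\[
\GW_{A,g,k}(\xi;\beta):=\int_{\cS} ev^*\xi\wedge\pi^*\PD(\beta).
\]
It is a rational number, independent of the perturbation; see \cite[Thm.~1.12]{HWZGW} and \cite[\S~4]{Sch}. The \textbf{Gromov--Witten class} $\Omega_{A,g,k}(\xi)\in H^*(\dm_{g,k})$ is defined by
\[
\langle\Omega_{A,g,k}(\xi),\beta\rangle=\GW_{A,g,k}(\xi;\beta).
\]
We write $p_i:Q^k\to Q$ for the projections and $ft:\dm_{g,k+1}\to\dm_{g,k}$ for the map forgetting the last point.

\subsection{The Gromov--Witten axioms}\label{subsec:axioms}

In terms of these classes, the eight known axioms read as follows.
\begin{itemize}
\item \emph{Effective.} $\Omega_{A,g,k}=0$ if $\omega(A)<0$.
\item \emph{Grading.} $\Omega_{A,g,k}$ raises degrees by $2n(g-1)-2c_1(A)$.
\item \emph{Homology.} $\Omega_{A,g,k}$ is induced by a homology class of $Q^k\times\dm_{g,k}$.
\item \emph{Zero.} $\Omega_{0,0,k}(\alpha_1\times\cdots\times\alpha_k)=\int_Q\alpha_1\cdots\alpha_k$.
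\item \emph{Symmetry.} $\Omega_{A,g,k}$ commutes with permutations of the marked points.
\item \emph{Fundamental class.} $\Omega_{A,g,k+1}(\xi\times 1)=ft^*\Omega_{A,g,k}(\xi)$.
\item \emph{Divisor.} $ft_*\Omega_{A,g,k+1}(\xi\times D)=D(A)\,\Omega_{A,g,k}(\xi)$ for $D\in H^2(Q)$.
\item \emph{Splitting} and \emph{genus reduction.} The pullback of $\Omega_{A,g,k}$ by a gluing map is obtained by inserting the class of the diagonal at the two glued points. For a separating node one also sums over $A=A_0+A_1$.
\end{itemize}
This is the form given in \cite{KM}. In \cite{Sch} the fundamental class axiom is slightly weaker and the genus reduction axiom carries a factor of $2$. These differences will not matter: the proof of our Main Result uses none of the eight axioms, and the example of Theorem~\ref{thm:independent} satisfies both versions.

Two definitions are needed to state the new axioms.

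\begin{definition}
Let $C$ be a connected nodal curve with marked points $z_1,\dots,z_k$. We call $z_i$ and $z_j$ \textbf{linked} if some path joins them without meeting a nonseparating node. The \textbf{number of loops} $b(C)$ is the first Betti number of the dual graph of $C$.
\end{definition}

On an irreducible curve all marked points are linked. The same holds on a curve of compact type, that is, one with $b(C)=0$. The curves on which $z_i$ and $z_j$ are not linked form a closed subset of $\dm_{g,k}$ of complex codimension at least two.

\begin{definition}
A subspace $V\subset H^1(Q)$ is \textbf{free} if $V\subset f^*H^1(G)$ for some continuous map $f$ from $Q$ to a finite connected graph $G$. The \textbf{rank of $V$ on $A$} is the rank of the map $V\to H_1(Q)$, $a\mapsto a\cap A$.
\end{definition}

Every subspace of dimension at most one is free, as one sees by taking $G=S^1$.

\begin{mainresult}
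The polyfold Gromov--Witten invariants of every closed symplectic manifold satisfy, in addition to the axioms proved in \cite{Sch}, the following two axioms for all $A$, $g$, $k$ and all $\xi\in H^*(Q^k)$.
\end{mainresult}

\begin{degreeone}
Let $a\in H^1(Q)$. Then
\[
\Omega_{A,g,k}(p_i^*a\cdot\xi)=\Omega_{A,g,k}(p_j^*a\cdot\xi)
\]
on the open subset of $\dm_{g,k}$ where $z_i$ and $z_j$ are linked.
\end{degreeone}

\begin{loopaxiom}
Let $V\subset H^1(Q)$ be free, of rank $r$ on $A$, and let $a_1,\dots,a_m\in V$, where $0\leq m\leq k$. Then
\begin{equation}\label{eq:class}
\Omega_{A,g,k}(p_1^*a_1\cdots p_m^*a_m\cdot\xi)
\end{equation}
vanishes on the open subset of $\dm_{g,k}$ formed by the curves which have fewer than $r$ loops or on which two of $z_1,\dots,z_m$ are linked.
\end{loopaxiom}

The case $m=0$ supplements the effective axiom: if $a\cap A\neq 0$ for some $a\in H^1(Q)$, then all Gromov--Witten classes of $A$ vanish on the locus of curves of compact type. In general we get the following consequences on all of $\dm_{g,k}$.

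\begin{corollary}\label{cor:degree}
In the loop axiom assume $m\geq2$ or $r\geq1$, and put
\[
c:=\max(m,1)+\max(r,1)-1.
\]
Suppose that the class \eqref{eq:class} has degree $d$. It vanishes if $d<2c$ or if $d-2c\in\{1,3,5\}$. It is tautological if $d-2c\in\{0,2\}$ or if $g=1$.
\end{corollary}

\begin{corollary}\label{cor:points}
Suppose that $b_1:=\dim H^1(Q)$ is positive.
\begin{enumerate}
\item An invariant $\GW_{A,g,k}(\,\cdot\,;\beta)$ with $m\geq2$ point insertions vanishes if $\deg\beta<2m$.
\item For arbitrary $a_1,\dots,a_m\in H^1(Q)$ with $m>b_1$, the class \eqref{eq:class} vanishes if its degree is less than $2\lceil m/b_1\rceil$.
\end{enumerate}
\end{corollary}

The bound $2m$ is attained for every $m$, and the hypothesis that $V$ be free cannot be omitted; see Proposition~\ref{prop:sharp}. Moreover, the new axioms are not formal consequences of the old ones.

\begin{theorem}\label{thm:independent}
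There is a closed symplectic manifold $Q$ and a system of linear maps $\Omega'_{A,g,k}:H^*(Q^k)\to H^*(\dm_{g,k})$ which satisfies the eight axioms above and the relation
\begin{equation}\label{eq:forget-one}
ft_*\Omega'_{A,g,k+1}(\xi\times a)=0\qquad\text{for }a\in H^1(Q),
\end{equation}
but violates both the degree one axiom and the loop axiom.
\end{theorem}

Relation \eqref{eq:forget-one} is the obvious analogue of the divisor axiom in degree one, so the new axioms go beyond it too.

Our results have limits. They are empty when $H^1(Q)=0$. We do not know whether the bounds are sharp for $g\geq2$. Nor do we know whether, in the loop axiom, it suffices for the cup product to vanish on $V$; for K\"ahler manifolds it does, by Remark~\ref{rmk:kahler}.

\subsection{Strategy of the proof}

The axioms of \cite{Sch} are proved by comparing different moduli spaces through natural maps. Ours concern a single moduli space, and we prove them by moving it.

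\subsubsection*{Pinching level curves}
The classes $ev_i^*a$ and $ev_j^*a$ differ on the polyfold even over smooth curves, since $z_i$ can travel around a loop on which $a$ is nonzero. To remove such loops, let $f:Q\to G$ be a map to a graph. For a stable map $u:C\to Q$, the preimages under $f\circ u$ of generic points of the edges are circles in $C$. If we shrink them to nodes, then $f\circ u$ becomes null-homotopic on every component. Generic points can only be chosen locally on $\cS$. But level curves for different values are disjoint, so the local choices can be superposed. The result is a homotopy from $\pi$ to a new map $\pi':\cS\to\dm_{g,k}$.

Stretching a surface along level curves is a classical device, familiar from Jenkins--Strebel rays \cite{Str}. Multicurves dual to a cohomology class are also the basis of the complex of cycles of Bestvina, Bux, and Margalit \cite{BBM}.

\subsubsection*{Moving the marked points}
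After pinching, the images in $G$ of two linked points are joined by a preferred homotopy class of paths. Using barycenters in the universal cover of $G$, we move these images until they coincide. Both axioms then follow from the vanishing of a cup product on $\cS$.

\subsubsection*{A cusp form}
Theorem~\ref{thm:independent} is proved by building a system of classes out of the cusp form of weight $12$, which contributes to $H^{11}(\dm_{1,11})$. The idea of placing this class in a cohomological field theory is due to Pandharipande and Zvonkine \cite{PZ}. We need a version with a nonzero curve class that obeys the divisor axiom.

\subsection{Organization of the paper}
In \S~\ref{sec:prelim} we collect what we need about the Deligne--Mumford orbifolds, the polyfolds, and the branched integral. In \S~\ref{sec:pinch} we construct the two homotopies. In \S~\ref{sec:independent} we prove Theorem~\ref{thm:independent}. In \S~\ref{sec:proofs} we prove the new axioms and their corollaries.

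\section{Nodal curves, stable maps, and the branched integral}\label{sec:prelim}

\subsection{Linked points and loops}

A \textbf{prestable curve} is a connected compact nodal curve $C$ with distinct smooth marked points $z_1,\dots,z_k$. Nodes and marked points are called \textbf{special}. Linking defines a partition $P(C)$ of $\{1,\dots,k\}$.

Let $\cP$ be a possibly empty set of partitions of $\{1,\dots,k\}$ which is closed under passing to coarser partitions. For a graph $G$ we set
\begin{align*}
U_{\cP}&:=\{C\in\dm_{g,k}\mid P(C)\in\cP\},\\
\Delta_{\cP}&:=\{y\in G^k\mid i\mapsto y_i\text{ is constant on the blocks of some }P\in\cP\}.
\end{align*}

\begin{lemma}\label{lem:graphs}
\begin{enumerate}
\item Stabilization changes neither $P(C)$ nor $b(C)$.
\item The sets $U_\cP$ and $\{b<r\}$ are open unions of strata of $\dm_{g,k}$.
\item Suppose that $z_1,\dots,z_m$ are pairwise not linked and $b(C)\geq r$, where $m\geq2$ or $r\geq1$. Then $b(C)\geq1$, and $C$ has at least $\max(m,1)+\max(r,1)-1$ nodes.
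\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline\Gamma$ be the dual graph of $C$ with its separating edges contracted. Its first Betti number is $b(C)$, and two marked points are linked exactly when they lie on the same vertex of $\overline\Gamma$.

Each step of stabilization either contracts a separating edge or merges the two edges at an unmarked bivalent vertex. This gives (1). Smoothing a node contracts an edge and does not change which other edges are separating. It therefore coarsens $P(C)$ and does not increase $b(C)$, which gives (2).

In (3), the graph $\overline\Gamma$ has at least $\max(m,1)$ vertices. It has no separating edge, so $b(C)\geq1$ if $m\geq2$. Its number of edges is its number of vertices plus $b(C)-1$.
\end{proof}

\subsection{Convergence}\label{subsec:convergence}

We write $C_\nu\to C$ for prestable curves if there are continuous surjections $\kappa_\nu:C_\nu\to C$, respecting the marked points, with the following properties.
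\begin{itemize}
\item The preimage of each node is a node or an embedded circle.
\item Over the complement of the nodes, $\kappa_\nu$ is a diffeomorphism, and the transported complex structures converge in $C^\infty_{\mathrm{loc}}$ to that of $C$.
\end{itemize}
If $C_\nu\to C$, then the stabilizations converge in $\dm_{g,k}$. For stable curves this is the usual description of the Deligne--Mumford topology \cite{RS}. In general one adds marked points and then forgets them.

The space $\cS$ is compact and metrizable. Its points are isomorphism classes $s=[C,u]$ of maps $u:C\to Q$ in the class $A$ which are continuous, and smooth away from the special points. The curve $\pi(s)$ is the stabilization of $C$.

If $s_\nu\to s$ in $\cS$, then there are representatives such that $C_\nu\to C$ and
\begin{itemize}
\item the distance between $u_\nu$ and $u\circ\kappa_\nu$ tends to zero uniformly on $C_\nu$;
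\item $u_\nu\circ\kappa_\nu^{-1}\to u$ in $C^1$ on compact sets containing no special point.
\end{itemize}
Indeed, take the representatives in a good uniformizing family centered at $(C,u)$; see \cite[\S~3]{HWZGW} or \cite[\S~2.2]{Sch}. There the maps are obtained by gluing sections which converge in $H^3$ away from the nodes and in $H^{3,\delta_0}$ at the nodes. The two assertions follow from the Sobolev embeddings. We write $(C_\nu,u_\nu)\to(C,u)$ in this situation.

\subsection{The branched integral and \v Cech cohomology}

Our homotopies will only be continuous. The following lemma shows that this is enough. For the fundamental class of $\cS$ in \v Cech homology, see also \cite{MW}.

\begin{lemma}\label{lem:cech}
If $ev^*\xi\smallsmile\pi^*\PD(\beta)$ vanishes in the \v Cech cohomology $\check H^*(\cS;\R)$, then $\GW_{A,g,k}(\xi;\beta)=0$.
\end{lemma}

\begin{proof}
We use that the polyfold has sc-smooth partitions of unity \cite[\S~5.5]{HWZbook}, and that the branched integral of an exact form over $\cS$ is zero \cite{HWZint}.

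Let $N$ be an open subset of a Euclidean space, let $F:\cS\to N$ be continuous, and let $\theta$ be a closed form on $N$. By a partition of unity, $F$ is uniformly approximated by sc-smooth maps $F'$ defined near $\cS$. Two close sc-smooth maps are joined near $\cS$ by a linear homotopy in $N$, so their pullbacks of $\theta$ differ by an exact form. Subdividing a homotopy, we see that $\int_\cS F'^*\theta$ depends only on the homotopy class of $F$ and the cohomology class of $\theta$. This number is natural for smooth maps $N\to N'$.

The group $\check H^*(\cS;\R)$ is the direct limit of the groups $H^*(N;\R)$ over such maps $F$. We have therefore defined a linear functional on it.

Finally, choose an injective map from $Q^k\times\dm_{g,k}$ to a Euclidean space which is smooth in the orbifold sense. The source is triangulable, so the image is a retract of an open neighborhood $N$. Hence $\xi\times\PD(\beta)$ is the restriction of a class on $N$. The functional thus takes the value $\GW_{A,g,k}(\xi;\beta)$ on $ev^*\xi\smallsmile\pi^*\PD(\beta)$.
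\end{proof}

\section{Pinching level curves}\label{sec:pinch}

Throughout this section $G$ is a finite connected graph with edges of length one, and $f:Q\to G$ is continuous. After a homotopy we may assume that $f$ is smooth on the preimage of the open middle third of each edge. For a stable map $(C,u)$ we write
\[
w:=f\circ u:C\to G.
\]

\subsection{Level annuli}

Let $I$ be a nondegenerate compact interval in the open middle third of an edge. We call $I$ \textbf{admissible} for $(C,u)$ if it contains no critical value of $w$ and no image of a special point. Then $w^{-1}(I)$ is a finite, possibly empty, disjoint union of compact annuli containing no special point. We call these the \textbf{level annuli} over $I$.

Every edge contains an admissible interval. Indeed, in the middle third and away from the images of the special points, the critical values form a closed set, which has measure zero by Sard's theorem.

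Suppose that $(C_\nu,u_\nu)\to(C,u)$ and that $I$ is admissible for $(C,u)$. By uniform convergence, $\kappa_\nu(w_\nu^{-1}(I))$ eventually lies in any given neighborhood of $w^{-1}(I)$. On a small such neighborhood the convergence is $C^1$. So $I$ is admissible for large $\nu$, and the level annuli of $w_\nu$ correspond bijectively to those of $w$ and converge to them in $C^1$. In particular, admissibility of $I$ is an open condition on $\cS$.

\subsection{Grafting}

A level annulus is conformally equivalent to a flat cylinder $[-l,l]\times\R/\Z$, uniquely up to rotating and reversing the cylinder. Its \textbf{core} is the circle $\{0\}\times\R/\Z$.

For $R\in[0,\infty)$, \textbf{grafting with length $R$} means cutting $C$ along the core and inserting $[0,R]\times\R/\Z$, with the circle coordinates matched at both ends. For $R=\infty$ we insert two half-infinite cylinders, complete them to disks, and join the centers in a node. In each case we get a prestable curve of the same arithmetic genus, which does not depend on the coordinates. Topologically, grafting with finite length changes nothing, and grafting with infinite length collapses the core to a node.

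\begin{lemma}\label{lem:graft}
Let $(C_\nu,u_\nu)\to(C,u)$, and let $I_1,\dots,I_N$ be disjoint intervals admissible for $(C,u)$. Graft all level annuli over $I_\lambda$ with length $R_{\lambda,\nu}$ in $C_\nu$, and with length $R_\lambda$ in $C$. If $R_{\lambda,\nu}\to R_\lambda$ in $[0,\infty]$ for each $\lambda$, then the grafted curves converge.
\end{lemma}

\begin{proof}
The annuli are disjoint, so we treat one of them and drop the index $\lambda$.

The harmonic functions on the annuli with boundary values $0$ and $1$ converge, smoothly in the interior. Hence the moduli converge, and the flat coordinates can be chosen to converge in $C^\infty$ on a collar $[-2\epsilon,2\epsilon]\times\R/\Z$ of the core. After changing $\kappa_\nu$ by isotopies which tend to the identity, we may assume that it is the identity in flat coordinates on $[-\epsilon,\epsilon]\times\R/\Z$.

Grafting replaces this collar by a flat cylinder of length $R_\nu+2\epsilon$. If $R<\infty$, we map it to the cylinder of length $R+2\epsilon$ by reparametrizations of the length coordinate which are isometric near the ends and tend to the identity.

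If $R=\infty$ and $R_\nu$ is finite, we map the two halves of the cylinder onto the two disks. We do so isometrically outside distance $1$ from the middle circle, and we send the middle circle to the node. If $R_\nu=\infty$, we use the identity. These maps have the properties required in \S~\ref{subsec:convergence}.
\end{proof}

\subsection{The pinching homotopy}

By compactness there is a finite open cover $\{O_\lambda\}$ of $\cS$ and, for each $\lambda$ and each edge $e$, an interval $I_{\lambda,e}\subset e$ which is admissible for all stable maps in $O_\lambda$. Subintervals of admissible intervals are admissible, so we may take the $I_{\lambda,e}$ pairwise disjoint. Choose continuous functions $\rho_\lambda:\cS\to[0,1]$ with support in $O_\lambda$ and with $\max_\lambda\rho_\lambda=1$ everywhere.

Let $s=[C,u]\in\cS$ and $t\in[0,1]$. For all $e$ and all $\lambda$ with $s\in O_\lambda$, graft the level annuli over $I_{\lambda,e}$ with length
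\[
\tan\big(\tfrac{\pi}{2}\,t\rho_\lambda(s)\big)\in[0,\infty].
\]
Let $h_t(s)\in\dm_{g,k}$ be the stabilization of the result. It depends only on the isomorphism class of $(C,u)$. By Lemma~\ref{lem:graft}, $h$ is continuous in $(s,t)$. Thus it is a homotopy from $h_0=\pi$ to the map
\[
\pi':=h_1:\cS\to\dm_{g,k}.
\]

The \textbf{cuts} of $s$ are the nodes of $C$ and the cores grafted with infinite length at $t=1$. The \textbf{pieces} of $s$ are the components of the complement of the cuts in $C$. The pieces and the cuts are the vertices and edges of the dual graph of the grafted curve. By Lemma~\ref{lem:graphs}(1), we may compute $P(\pi'(s))$ and $b(\pi'(s))$ from this graph.

\begin{proposition}\label{prop:pinch}
Let $r$ be the rank of $f^*H^1(G)$ on $A$. For every $s\in\cS$:
\begin{enumerate}
\item $w$ maps every loop in a piece of $s$ to a contractible loop in $G$;
\item $b(\pi'(s))\geq r$.
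\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\lambda$ with $\rho_\lambda(s)=1$. A loop in a piece misses the cores of all level annuli over the intervals $I_{\lambda,e}$, so it can be pushed out of the interiors of these annuli. Its image then lies in the complement of the interiors of the $I_{\lambda,e}$. This complement is a disjoint union of trees, since an interval has been removed from every edge. This proves (1).

The group $H_1(C)$ is generated by loops in the pieces together with $b(\pi'(s))$ further loops. By (1), the map $w_*$ on $H_1$, and hence the map $w^*$ on $H^1$, has rank at most $b(\pi'(s))$. For $a\in H^1(G)$ we have
\[
f^*a\cap A=u_*(w^*a\cap[C]).
\]
So $r$ is at most the rank of $w^*$, which proves (2).
\end{proof}

\subsection{Moving the marked points}

Let $T$ be the universal cover of $G$. It is a metric tree, and we denote its group of deck transformations by $\Pi$. A homotopy class of paths in $G$, relative to the endpoints, is the same as a point of $(T\times T)/\Pi$.

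Let $L_{ij}\subset\cS$ be the set of $s$ such that $z_i$ and $z_j$ are linked in $\pi'(s)$. It is open by Lemma~\ref{lem:graphs}(2). For $s\in L_{ij}$ there is a path $\delta$ in $C$ from $z_i$ to $z_j$ which avoids all nonseparating cuts. Define
\[
\gamma_{ij}(s):=[w\circ\delta]\in(T\times T)/\Pi.
\]

\begin{lemma}\label{lem:paths}
The class $\gamma_{ij}(s)$ is independent of $\delta$ and depends continuously on $s\in L_{ij}$. If $s\in L_{ij}\cap L_{jl}$, then $\gamma_{il}(s)$ is the concatenation of $\gamma_{ij}(s)$ and $\gamma_{jl}(s)$.
\end{lemma}

\begin{proof}
A component of the complement of the nonseparating cuts is a union of pieces, joined along separating cuts in the pattern of a tree. By van Kampen's theorem its fundamental group is generated by conjugates of loops in the pieces. By Proposition~\ref{prop:pinch}(1), $w$ kills this group. This gives the independence of $\delta$ and the last assertion.

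Now let $s_\nu\to s$ in $L_{ij}$, and choose $\delta$ for $s$ crossing nodes only finitely often. Lift it through $\kappa_\nu$ to a path $\delta_\nu$ in $C_\nu$, inserting an arc of a collapsed circle wherever $\delta$ crosses a node that has been smoothed.

Every node of $C_\nu$ lies over a node of $C$. If $\rho_\lambda(s)<1$, then $\rho_\lambda(s_\nu)<1$ for large $\nu$. Hence, for large $\nu$, every cut of $s_\nu$ corresponds to a cut of $s$, and its image under $\kappa_\nu$ is close to that cut. One of the two is separating exactly when the other is, because smoothing other nodes does not affect this property. So $\delta_\nu$ avoids the nonseparating cuts of $s_\nu$.

Suitably parametrized, the paths $w_\nu\circ\delta_\nu$ converge uniformly to $w\circ\delta$. Therefore $\gamma_{ij}(s_\nu)\to\gamma_{ij}(s)$.
\end{proof}

Given finitely many points $x_\nu\in T$ and weights $\chi_\nu\geq0$ with sum one, the function $\sum_\nu\chi_\nu\, d(\,\cdot\,,x_\nu)^2$ has a unique minimum on $T$, called the \textbf{barycenter}. It depends continuously on the points and the weights, and it commutes with isometries \cite{Stu}.

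\begin{proposition}\label{prop:move}
Let $\cS'\subset\cS$ be closed, with $\pi'(\cS')\subset U_\cP$. Then the map $f^k\circ ev:\cS'\to G^k$ is homotopic to a map with image in $\Delta_\cP$.
\end{proposition}

\begin{proof}
Write $P(s):=P(\pi'(s))$. For $s\in\cS'$, let $O(s)\subset\cS'$ be the set of points whose partition is equal to or coarser than $P(s)$. It is an intersection of sets $L_{ij}\cap\cS'$, so it is an open neighborhood of $s$.

Fix a metric on $\cS'$, and choose $\epsilon>0$ such that every subset of diameter less than $\epsilon$ lies in some $O(s')$. Cover $\cS'$ by finitely many open sets $B_\nu$ of diameter less than $\epsilon/2$, chosen with points $s_\nu$ such that
\[
s_\nu\in B_\nu\subset O(s_\nu).
\]
Let $\{\chi_\nu\}$ be a subordinate partition of unity. For each index $i$, let $i_\nu$ be the smallest element of the block of $P(s_\nu)$ containing $i$. The map $\gamma_{i\,i_\nu}$ is defined and continuous on $B_\nu$.

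Given $s\in\cS'$ and $i$, choose a lift $x_i\in T$ of $w(z_i)$. For each $\nu$ with $s\in B_\nu$, let $x_{i,\nu}\in T$ be the endpoint of the lift of $\gamma_{i\,i_\nu}(s)$ starting at $x_i$. Let $\tilde y_i$ be the barycenter of the $x_{i,\nu}$ with weights $\chi_\nu(s)$, and let $y_i(s)$ be its image in $G$.

The geodesic from $x_i$ to $\tilde y_i$ projects to a path in $G$ which is independent of the lift and continuous in $s$. These paths give a homotopy from $f^k\circ ev$ to $y=(y_1,\dots,y_k)$.

It remains to show that $y(s)\in\Delta_\cP$. The union of the $B_\nu$ containing $s$ has diameter less than $\epsilon$, so it lies in $O(s')$ for some $s'\in\cS'$. Let $i$ and $j$ be in the same block of $P(s')$. Then they are in the same block of $P(s)$, and of $P(s_\nu)$ whenever $s\in B_\nu$. In particular $i_\nu=j_\nu$ for these $\nu$.

Choose the lifts $x_i$ and $x_j$ so that $(x_i,x_j)$ represents $\gamma_{ij}(s)$. By Lemma~\ref{lem:paths}, $x_{i,\nu}=x_{j,\nu}$ for all these $\nu$, and so $y_i(s)=y_j(s)$. Thus $y(s)$ is constant on the blocks of $P(s')\in\cP$.
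\end{proof}

\section{The known axioms do not suffice}\label{sec:independent}

In this section we prove Theorem~\ref{thm:independent}.

\subsection{The manifold}

Let $E=\R^2/\Z^2$, and let $Y$ be the blowup of $\mathbb{C}P^2$ at one point. Give
\[
Q:=E\times E\times Y
\]
a product K\"ahler form, so that $n=4$. Let $\varphi:E\to Y$ be a map of degree one onto the exceptional sphere, and define
\[
\iota:E\times S^1\to Q,\qquad \iota(z,t)=\big(z,(t,0),\varphi(z)\big).
\]
The class $A_0:=\iota_*[E\times\pt]$ satisfies $c_1(A_0)=1$ and $\omega(A_0)>0$.

For $k\geq1$, let $F_k:=E^k/E$ be the quotient by simultaneous translation. Define
\[
\Phi_k:H^*(Q^k)\to H^{*-3}(F_k)
\]
by pulling back along $(z_1,\dots,z_k,t)\mapsto(\iota(z_i,t))_i$ and then integrating over the fibers of $E^k\times S^1\to F_k$. These maps commute with permutations, and with restriction to the diagonals on which some of the points coincide. If $q:F_{k+1}\to F_k$ forgets the last point, then
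\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_{k+1}(\xi\times1)&=q^*\Phi_k(\xi),\\
q_*\Phi_{k+1}(\xi\times D)&=D(A_0)\,\Phi_k(\xi)&&\text{for }D\in H^2(Q),\\
q_*\Phi_{k+1}(\xi\times a)&=0&&\text{for }a\in H^1(Q).
\end{aligned}
\end{equation}
The last two identities follow by integrating first over $z_{k+1}$.

\subsection{The classes}

Let $\cF_k\to\cM_{1,1}$ be the family whose fiber over an elliptic curve $C$ is $C^k/C$. Let $\cM^{ct}_{1,k}\subset\dm_{1,k}$ be the locus of curves of compact type. Contracting the rational tails gives a proper birational map
\[
\tau_k:\cM^{ct}_{1,k}\to\cF_k.
\]

A rational representation $R$ of the algebraic group $\SL_2$ defines a local system on the orbifold $\cM_{1,1}$. This applies to $R=H^j(F_k)$, on which $-1$ acts by $(-1)^j$. The local system has no cohomology when $j$ is odd, and $H^0_c$ always vanishes. For even $j$ the Leray spectral sequence therefore gives a natural isomorphism
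\begin{equation}\label{eq:leray}
H^1_c\big(\cM_{1,1};H^j(F_k)\big)\cong H^{j+1}_c(\cF_k).
\end{equation}
The same holds without supports, as $\cM_{1,1}$ has rational cohomological dimension one.

Let $\V:=\Sym^{10}H^1(E)$. By the Eichler--Shimura isomorphism \cite[Ch.~8]{Shi} and the existence of a cusp form of weight $12$, there is a class
\[
\sigma\in H^1_c(\cM_{1,1};\V)
\]
whose image in $H^1(\cM_{1,1};\V)$ is nonzero. Let $a,b$ be the standard basis of $H^1(E)$, and fix a linear form $\ell$ on $\V$ with $\ell(a^{10})=1$.

For each $R$, define $\Theta:R\to H^1_c(\cM_{1,1};R)$ as follows. On the isotypic component $\Hom_{\SL_2}(\V,R)\otimes\V$ put
\[
\Theta(\psi\otimes v):=\ell(v)\,\psi_*\sigma,
\]
and on the other isotypic components put $\Theta:=0$. This map is natural for homomorphisms of representations, and it vanishes on $H^j(F_k)$ for odd $j$. Using \eqref{eq:leray}, define $J_k$ as the composite
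\[
H^*(Q^k)\xrightarrow{\Phi_k}H^{*-3}(F_k)\xrightarrow{\Theta}H^{*-2}_c(\cF_k)\xrightarrow{\tau_k^*}H^{*-2}_c(\cM^{ct}_{1,k})\longrightarrow H^{*-2}(\dm_{1,k}).
\]

Our system is now the following. The maps $\Omega'_{0,0,k}$ are given by the zero axiom, $\Omega'_{A_0,1,k}:=J_k$, and all other $\Omega'_{A,g,k}$ vanish.

\subsection{Proof of Theorem~\ref{thm:independent}}

The effective, homology, and zero axioms are immediate. The grading axiom holds because $J_k$ lowers degrees by $2=2c_1(A_0)$. In genus zero the remaining axioms and \eqref{eq:forget-one} are the usual properties of the cup product.

By naturality, $\Theta$ commutes with permutations, with $q^*$ and $q_*$, and with restriction to diagonals. The map $\tau_k^*$ intertwines $q^*$ with $ft^*$. It also intertwines $q_*$ with $ft_*$, since
\[
\cM^{ct}_{1,k+1}\to\cM^{ct}_{1,k}\times_{\cF_k}\cF_{k+1}
\]
is proper and birational. Hence the symmetry axiom holds, and \eqref{eq:Phi} gives the fundamental class axiom, the divisor axiom, and \eqref{eq:forget-one}.

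We turn to the splitting axiom. In genus one, a separating node cuts off a rational tail. By the zero axiom for the tail, the required identity says that $J_k$ commutes with restriction to a diagonal, which we have seen.

In higher genus the left side vanishes. The only possible terms on the right pair two of the maps $J_k$ along the class $\sum_\nu e_\nu\times e^\nu$ of the diagonal. In each summand one of $e_\nu$ and $e^\nu$ has degree at least $4$, and so it is killed by $\iota^*$. These terms therefore vanish.

Both sides of the genus reduction axiom are zero. The left side vanishes because $J_k$ has compact support in $\cM^{ct}_{1,k}$. On the right, inserting the diagonal at two points of $J_k$ gives zero by the degree argument just made. Inserting it at two points of $\Omega'_{0,0,k}$ produces the Euler class of $Q$, which is zero. This completes the verification of the eight axioms.

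Now regard $a$ and $b$ as classes pulled back to $Q$ from its first factor. Let $a'\in H^1(Q)$ be the class of the first coordinate of the second factor, so that $\iota^*a'$ generates $H^1(S^1)$. Take $k=11$ and
\[
\xi:=(aba')\times a\times\cdots\times a.
\]
Identify $F_{11}$ with $E^{10}$ through the differences $z_i-z_1$. Then
\[
\Phi_{11}(\xi)=\pm a^{\otimes10}\in H^1(E)^{\otimes10}\subset H^{10}(F_{11}),
\]
and this is the image of $\pm a^{10}$ under the inclusion of $\V$ as a direct summand. So $\Theta\Phi_{11}(\xi)$ has nonzero image in $H^{11}(\cF_{11})$. Pullback by a proper birational map of smooth orbifolds is injective on rational cohomology. Hence $J_{11}(\xi)$ is nonzero on $\cM^{ct}_{1,11}$.

On $\cM^{ct}_{1,11}$ all marked points are linked. The degree one axiom would let us move the class $a$ from $z_2$ to $z_1$, which gives zero because $a\cdot aba'=0$. So that axiom fails. Since $ab$ evaluates nontrivially on $A_0$, the line spanned by $a$ has rank one on $A_0$. The loop axiom with $m=0$ would then make $J_{11}(\xi)$ vanish on $\cM^{ct}_{1,11}$, so it fails too.\qed

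\section{The new Gromov--Witten axioms}\label{sec:proofs}

\subsection{Proof of the axioms}

Both axioms are special cases of one statement.

\begin{theorem}\label{thm:graph}
Let $f$ be a continuous map from $Q$ to a finite connected graph $G$, and let $r$ be the rank of $f^*H^1(G)$ on $A$. Let $\cP$ be a set of partitions closed under coarsening, and let $\eta\in H^*(G^k)$ restrict to zero on $\Delta_\cP$. Then for every $\xi\in H^*(Q^k)$ the class
\[
\Omega_{A,g,k}\big((f^k)^*\eta\cdot\xi\big)
\]
vanishes on $U:=U_\cP\cup\{b<r\}$.
\end{theorem}

\begin{proof}
We must show that the class pairs to zero with every $\beta$ in the image of $H_*(U)$. The space $\dm_{g,k}$ is an oriented rational homology manifold, so $\PD(\beta)$ comes from $H^*_c(U)$. Choose a compact set $K\subset U$ such that $\PD(\beta)$ restricts to zero on the complement $K'$ of the interior of $K$.

Let $\pi'$ be the map constructed in \S~\ref{sec:pinch}. The closed sets
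\[
\cS':=\pi'^{-1}(K)\qquad\text{and}\qquad\cS'':=\pi'^{-1}(K')
\]
cover $\cS$. Since $\pi$ and $\pi'$ are homotopic, $\pi^*\PD(\beta)=\pi'^*\PD(\beta)$, and this class vanishes on $\cS''$.

By Proposition~\ref{prop:pinch}(2), the image of $\pi'$ misses $\{b<r\}$. Hence $\pi'(\cS')\subset U_\cP$. By Proposition~\ref{prop:move}, the class $ev^*(f^k)^*\eta$ vanishes on $\cS'$.

The two classes therefore lift to $\check H^*(\cS,\cS'')$ and $\check H^*(\cS,\cS')$, respectively. Their product comes from $\check H^*(\cS,\cS'\cup\cS'')=0$. We multiply by $ev^*\xi$ and apply Lemma~\ref{lem:cech}.
\end{proof}

\begin{degreeone}
For $a\in H^1(Q)$, the classes $\Omega_{A,g,k}(p_i^*a\cdot\xi)$ and $\Omega_{A,g,k}(p_j^*a\cdot\xi)$ agree on the open set where $z_i$ and $z_j$ are linked.
\end{degreeone}

\begin{proof}
Write $a=f^*\theta$ with $f:Q\to S^1$ and $\theta\in H^1(S^1)$. Let $\cP$ consist of the partitions in which $i$ and $j$ share a block. Then $\Delta_\cP=\{y_i=y_j\}$, and the difference of the pullbacks of $\theta$ from the $i$th and $j$th factors vanishes on it. Apply Theorem~\ref{thm:graph}.
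\end{proof}

\begin{loopaxiom}
If $V$ is free of rank $r$ on $A$ and $a_1,\dots,a_m\in V$, then the class \eqref{eq:class} vanishes on the open set of curves which have fewer than $r$ loops or on which two of $z_1,\dots,z_m$ are linked.
\end{loopaxiom}

\begin{proof}
Choose $f:Q\to G$ with $V\subset f^*H^1(G)$, and write $a_i=f^*\theta_i$. The rank of $f^*H^1(G)$ on $A$ is at least $r$.

Let $\cP$ consist of the partitions in which two of $1,\dots,m$ share a block; it is empty if $m\leq1$. Then $\Delta_\cP=\Delta\times G^{k-m}$, where $\Delta\subset G^m$ is the set of tuples with two equal entries. This is a polyhedron of dimension at most $m-1$, so the class $\theta_1\times\cdots\times\theta_m$ of degree $m$ vanishes on it. Apply Theorem~\ref{thm:graph} with $\eta=\theta_1\times\cdots\times\theta_m\times1\times\cdots\times1$.
\end{proof}

This proves the Main Result.

\subsection{Consequences}

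\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $Z$ be the complement of the open set in the loop axiom. By Lemma~\ref{lem:graphs}, $Z$ is a union of closed strata whose dual graphs $\Gamma$ have at least one loop and have $e(\Gamma)\geq c$ edges. Each is the image of a gluing map from a product $\dm_\Gamma$ of Deligne--Mumford spaces.

By a theorem of Deligne \cite[Cor.~8.2.8]{Del}, which holds equally for projective orbifolds, the kernel of the restriction
\[
H^d(\dm_{g,k})\to H^d(\dm_{g,k}\setminus Z)
\]
is the sum of the Gysin images of the groups $H^{d-2e(\Gamma)}(\dm_\Gamma)$. These groups are zero if $d<2c$.

By Arbarello and Cornalba \cite{AC}, every Deligne--Mumford space has $H^1=H^3=H^5=0$ and tautological $H^2$. With the K\"unneth formula this settles the cases $0\leq d-2c\leq3$ and $d-2c=5$.

If $g=1$, then all vertices of $\Gamma$ have genus zero. The cohomology of $\dm_\Gamma$ is then spanned by classes of strata \cite{Kee}.
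\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
For (1), choose $a\neq0$ in $H^1(Q)$. By Poincar\'e duality the class of a point is a multiple of $a$ in the ring $H^*(Q)$. Apply Corollary~\ref{cor:degree} with $V=\Q a$, noting that $c\geq m$.

For (2), expand the $a_i$ in a basis of $H^1(Q)$. In each term some basis element occurs at no fewer than $\lceil m/b_1\rceil\geq2$ marked points. Apply Corollary~\ref{cor:degree} to those points; its proof does not depend on their numbering.
\end{proof}

\begin{remark}\label{rmk:kahler}
The cup product vanishes on any free subspace. If $Q$ is K\"ahler, the converse holds. Let $V\subset H^1(Q)$ have dimension at least two and zero cup product. By Catanese's isotropic subspace theorem \cite{Cat}, $V$ is the pullback of an isotropic subspace of $H^1(\Sigma)$ under a holomorphic map onto a compact Riemann surface $\Sigma$. A rational isotropic subspace of $H^1(\Sigma)$ is spanned by the duals of disjoint simple closed curves, so it comes from a map to a graph.
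\end{remark}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $Q=T^2$ and $A=[T^2]$. For every $m\geq1$,
\[
\GW_{A,1,m}\big(\PD[\pt]\times\cdots\times\PD[\pt];[\dm_{1,m}]\big)\neq0.
\]
Consequently:
\begin{enumerate}
\item the bound $2c$ of Corollary~\ref{cor:degree} is attained for $r=1$ and every $m\geq1$, and so is the bound of Corollary~\ref{cor:points}(1) for $m\geq2$;
\item the degree one axiom does not hold on all of $\dm_{1,2}$, although the open set on which it is asserted omits only one point;
\item the loop axiom fails for subspaces which are not free.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a complex structure on $Q$. A holomorphic stable map of genus one in the class $A$ consists of an isomorphism from a smooth elliptic component, together with constant rational trees. The cokernel of the Cauchy--Riemann operator on the fixed domain is $H^1(Q;\mathcal O_Q)$, and variations of the complex structure of the elliptic component map onto it. So the section is transverse without perturbation.

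Over the configurations of distinct points, the map $ev$ to $Q^m$ is a diffeomorphism, and the stable maps have no automorphisms. The invariant is the degree of $ev$, which is $\pm1$.

Write $\PD[\pt]=ab$ with $a,b\in H^1(Q)$. The line $\Q a$ has rank one on $A$, and $[\dm_{1,m}]$ has degree $2m$. This gives (1).

For (2), take $\xi=b\times ab$. Then $p_1^*a\cdot\xi=ab\times ab$, while $p_2^*a\cdot\xi=0$. The only curve in $\dm_{1,2}$ on which the two points are not linked is the cycle of two spheres.

For (3), the space $V=H^1(Q)$ has rank two on $A$, and every curve of genus one has fewer than two loops. The loop axiom for $V$ would make all the classes $\Omega_{A,1,m}$ vanish.
\end{proof}

\end{document}
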